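\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\de}{\partial}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A trichotomy for scalar and mean curvatures]{Prescribing scalar and mean curvatures:\\ a trichotomy for manifolds with boundary}
\author{Claude}
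\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which pairs of functions, the first of them not everywhere positive, are the scalar curvature and the boundary mean curvature of a metric on a compact manifold of dimension $n\ge3$ with connected boundary. Manifolds fall into three classes. Apart from sign conditions there is exactly one obstruction, and its threshold is the mean curvature of horospheres. The main step is a gap theorem, valid in all dimensions: among metrics with scalar curvature at least $-n(n-1)$, the supremum of the least boundary mean curvature is either $1$ or $+\infty$. We also treat disconnected boundaries, and we identify the classes explicitly for orientable three-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions about scalar curvature is which functions can occur as the scalar curvature of a given manifold. For closed manifolds of dimension $n\ge3$ it was answered by Kazdan and Warner \cite{kw1,kw2}. There are three classes of manifolds, and in each of them only the sign of the function matters.

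If there is a boundary, its mean curvature becomes part of the data. Throughout the paper $M$ is a compact connected manifold of dimension $n\ge3$ with nonempty boundary. We write $R_g$ for the scalar curvature of a metric $g$, and $H_g$ for the average of the principal curvatures of $\de M$, so that $H_g=1$ for the Euclidean unit ball. The question is: \emph{given $K\in C^\infty(M)$ and $H\in C^\infty(\de M)$, is there a metric $g$ such that}
\begin{equation}\label{P}\tag{$P$}
R_g=K\quad\hbox{in }M,\qquad H_g=H\quad\hbox{on }\de M\ ?
\end{equation}
If so, we call the pair $(K,H)$ \emph{realizable}.

When one of the two functions vanishes, Cruz and Vit\'orio \cite{cv} obtained the analogue of the Kazdan-Warner theorem, and they asked whether their method could handle both curvatures at once. Ho and Huang \cite{hh} prescribed both curvatures on generic scalar-flat manifolds with minimal boundary. Xu \cite{xu} considered pairs in which $H$ is replaced by a small multiple of itself. The size of $H$ is a real issue, because rescaling the metric changes $(K,H)$ into $(t^2K,tH)$. For $K<0$ it therefore preserves the function
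\[
\D_n=\sqrt{n(n-1)}\,\frac{H}{\sqrt{-K}} .
\]
In hyperbolic space $\D_n>1$ on spheres, $\D_n=1$ on horospheres and $|\D_n|<1$ on equidistant hypersurfaces.

The value $\D_n=1$ is well known from the conformal version of \eqref{P}, where it marks the loss of coercivity of the energy. This was found by L\'opez-Soriano, Malchiodi and Ruiz \cite{lmr} on surfaces, and by Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{cmr} for $n\ge3$. Above the threshold, \cite{cmr} gives solutions on certain three-manifolds, and Battaglia, Cruz-Bl\'azquez and Pistoia \cite{bcp} construct solutions on balls of any dimension for nearly constant data. On the other hand, a surface with $K\ge-1$ and geodesic curvature greater than $1$ is a disk (see \cite[Section 2]{lmr}). In higher dimensions there are related obstructions for tori and similar boundaries, coming from the positive mass theorem and from trapped surfaces \cite{acg,bg,egm,gromov}.

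Here we let the conformal class vary, and we show that this threshold is the only thing that has to be added to the sign conditions.

\begin{theorem}\label{th-tri}
Assume that $\de M$ is connected. Then $M$ belongs to exactly one of the following classes.
\begin{itemize}
\item[(A)] Every pair $(K,H)$ is realizable.
\item[(B)] A pair $(K,H)\not\equiv(0,0)$ with $\min K\le0$ is realizable if and only if
\[\min K<0\quad\hbox{or}\quad\min H<0.\]
\item[(C)] A pair $(K,H)\not\equiv(0,0)$ with $\min K\le0$ is realizable if and only if
\[\sqrt{n(n-1)}\,\min H<\sqrt{-\min K}.\]
\end{itemize}
Class {\rm(A)} consists of the manifolds that carry a metric with $R_g>0$ and $H_g>0$. Each class is nonempty in every dimension $n\ge3$.
\end{theorem}

Classes (B) and (C) are told apart by the following notion, which also covers disconnected boundaries.

\begin{definition}\label{def-flex}
A union $S$ of components of $\de M$ is \emph{flexible} if there is a metric with
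\begin{equation}\label{flex}
R_g>-n(n-1)\ \hbox{ in }M,\qquad H_g>1\ \hbox{ on }S,\qquad H_g>-1\ \hbox{ on }\de M\setminus S.
\end{equation}
\end{definition}

The empty set is always flexible, as one sees by dilating any metric.

\begin{theorem}\label{th-pairs}
Let $\min K=-n(n-1)\kappa^2$ with $\kappa>0$, and let $S$ be the union of the components of $\de M$ on which $H\ge\kappa$ everywhere. If $S$ is flexible, then $(K,H)$ is realizable. If $H>-\kappa$ on $\de M$, the converse holds as well.
\end{theorem}

One could expect each manifold to have its own critical value of $\D_n$. The next result rules this out, and it is the core of the paper.

\begin{theorem}\label{th-gap}
Let $S$ be flexible. Then for all $\Lambda>0$ and $h<1$ there is a metric with
\begin{equation}\label{large}
R_g>-n(n-1)\ \hbox{ in }M,\qquad H_g>\Lambda\ \hbox{ on }S,\qquad H_g>h\ \hbox{ on }\de M\setminus S.
\end{equation}
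Moreover, the number
\[
\D^*(M):=\sup\Big\{\min_{\de M}H_g\ :\ R_g\ge-n(n-1)\Big\}
\]
is either $1$ or $+\infty$, and it is never attained.
\end{theorem}

Finally, flexibility can be described in terms of positive scalar curvature. By a \emph{neighbourhood} of $S$ we mean a compact domain $X\subset M$ with smooth boundary such that $X\cap\de M=S$.

\begin{theorem}\label{th-top}
Let $S$ be a nonempty union of components of $\de M$.
\begin{enumerate}
\item If some neighbourhood $X$ of $S$ carries a metric with $R>0$ in $X$ and $H>0$ on $\de X$, then $S$ is flexible. If $n\le7$, the converse holds as well.
\item If $n=3$ and $M$ is orientable, then $S$ is flexible if and only if $M$ is an interior connected sum $M_0\#P_1\#\cdots\#P_m$, where the $P_i$ are handlebodies of genus $\ge0$ and $S=\de P_1\cup\dots\cup\de P_m$.
\end{enumerate}
\end{theorem}

Thus, on orientable three-manifolds, Theorems \ref{th-pairs} and \ref{th-top} solve \eqref{P} explicitly for all pairs with $K$ negative somewhere and $H\ge0$. If the boundary is connected, the manifolds outside class (C) are the connected sums of a handlebody and a closed manifold. For example, a knot in $\mathbb S^3$ is trivial if and only if its exterior has a metric with $R_g\ge-6$ and $H_g\ge1$. On a manifold of class (C), the conformal problem of \cite{cmr,bcp} with constant $K<0$ and $\D_n\ge1$ has no solution in any conformal class. On every other manifold with connected boundary it has one in some conformal class.

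Two cases are not settled in full. For everywhere positive $K$ outside class (A), we reduce the problem to one real invariant of $M$, which we do not compute (Remark \ref{rem-rest}). For disconnected boundaries, the converse in Theorem \ref{th-pairs} can fail without the assumption $H>-\kappa$, and we do not describe that range.

Let us comment on the proofs. To pass from inequalities to equalities, we combine the diffeomorphism method of Kazdan and Warner with rapid oscillations of the metric that lower its curvature. The latter idea goes back to Lohkamp \cite{lohkamp}; see \cite{art} for a proof by convex integration and \cite{exact,tw} for exact versions without boundary. We only need these oscillations in a weak norm, in which they also lower the mean curvature.

For Theorem \ref{th-gap} we use a variant of the regularized Jang equation of Schoen and Yau \cite{sy}, with Dirichlet data as in Yau \cite{yau}. As in Brendle and Wang \cite{bw}, who combine it with the shielding principle of \cite{luy}, the regularizing parameter is kept positive. No singular hypersurface appears, and so there is no restriction on the dimension. The specific point here is that the required metric is given by an explicit formula in terms of the solution, see \eqref{ghat} and \eqref{gtheta}. Its conformal factor loses a power of the parameter and gains an exponential.

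Section \ref{sec-prel} fixes the notation. Section \ref{sec-real} reduces \eqref{P} to a pair of strict inequalities, and Section \ref{sec-gap} constructs metrics with large mean curvature. The theorems are proved in Section \ref{sec-proofs}. The Appendix contains the curvature computation needed in Section \ref{sec-gap}.

\section{Notation and Preliminaries}\label{sec-prel}

All metrics are smooth up to the boundary. We denote by $\nu$ the outer unit normal and by $\Pi$ the second fundamental form of the boundary, and we set $a=\frac{4(n-1)}{n-2}$. A pair of functions on $M$ and $\de M$ defines the linear functional
\[
[f_1,f_2](\phi):=\int_Mf_1\phi+2(n-1)\int_{\de M}f_2\phi .
\]

\subsection{Conformal metrics}
If $\tilde g=u^{\frac4{n-2}}g$, then
\begin{equation}\label{conf-u}
-a\Delta u+R_gu=R_{\tilde g}\,u^{\frac{n+2}{n-2}},\qquad \tfrac2{n-2}\de_\nu u+H_gu=H_{\tilde g}\,u^{\frac n{n-2}}.
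\end{equation}
Equivalently, if $\tilde g=x^{-2}g$, then
\begin{equation}\label{conf-x}
R_{\tilde g}=x^2R_g+2(n-1)x\Delta x-n(n-1)|\nabla x|^2,\qquad H_{\tilde g}=xH_g-\de_\nu x .
\end{equation}
An operator $Lu=\big(-\alpha\Delta u+bu,\ \frac{\alpha}{2(n-1)}\de_\nu u+cu\big)$, with $\alpha>0$ constant and $b,c$ smooth, is symmetric for the pairing above. The problem $Lu=\lambda(u,u)$ has a lowest eigenvalue, which is simple and has a positive eigenfunction. For the operator on the left-hand sides of \eqref{conf-u} we call this eigenvalue $\lambda(g)$. Its eigenfunction gives a conformal metric for which both $R$ and $H$ have the sign of $\lambda(g)$.

The first lemma shows that all values below the threshold can be reached.

\begin{lemma}\label{lem-collar}
Let $g$ be any metric on $M$ and let $h<1$. For all small $\theta>0$ there is a metric with $R>-n(n-1)$ and $H>h$ which equals $\theta^{-2}g$ outside the $C\theta$-neighbourhood of $\de M$.
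\end{lemma}

\begin{proof}
Fix $c\in(0,1)$ with $c>h$. Choose a smooth compactly supported $b:[0,\infty)\to[0,c]$ with $b(0)=c$ and $|b'|\le\frac n4(1-c^2)$. Regard $\zeta=\exp(-\int_\varrho^\infty b)$ as a function of $r=\int_0^\varrho\zeta\,d\varrho$. Then $\zeta=1$ for large $r$, while $\zeta'(r)=b(\varrho)$ and $\zeta\zeta''(r)=b'(\varrho)$. Hence
\[
\zeta'(0)=c,\qquad 2\zeta\zeta''-n\zeta'^2\ge-\tfrac n2(1+c^2)>-n .
\]
Take $x=\theta\zeta(\dist(\cdot,\de M)/\theta)$. By \eqref{conf-x}, the metric $x^{-2}g$ has $R=(n-1)(2\zeta\zeta''-n\zeta'^2)+O(\theta)$ and $H=c+O(\theta)$.
\end{proof}

The modification is local, so it can be made near some of the boundary components only.

\subsection{Graphs}
Let $f$ be a smooth function on a Riemannian manifold $(X,g)$. We identify $X$ with the graph of $f$ in $(X\times\R,g+dt^2)$, whose induced metric is $\bar g=g+df^2$. Set
\[
v=(1+|\nabla f|^2)^{-\frac12},\qquad N=v(\nabla f-\de_t),\qquad A=\nabla N,\qquad \cH=\operatorname{tr}A=\dv(v\nabla f).
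\]
The tangential part of $\de_t$ is $T=\bar\nabla f$, and its length is $\sigma=\sqrt{1-v^2}$. Since $\de_t$ is parallel, we have
\begin{gather}
\bar\nabla v=-AT,\qquad \bar\Delta f=v\cH,\label{graph1}\\
\bar\Delta v+\big(|A|^2+\Ric(N,N)\big)v=-\langle T,\bar\nabla\cH\rangle.\label{jacobi}
\end{gather}
Here $\Ric$ refers to $X\times\R$, so that $|\Ric(N,N)|\le C\sigma^2$ when $X$ is compact. The Gauss equation reads
\begin{equation}\label{gauss}
R_{\bar g}=R_g-2\Ric(N,N)+\cH^2-|A|^2 .
\end{equation}

\section{From Inequalities to Prescribed Curvatures}\label{sec-real}

\begin{proposition}\label{prop-real}
Assume that there is a metric $g$ with $R_g>\min K$ in $M$ and $H_g>\min_\Sigma H$ on each component $\Sigma$ of $\de M$. Then $(K,H)$ is realizable.
\end{proposition}

Fix $q>n$, and let $Y$ be the dual of $W^{1,q'}(M)$, where $q'=\frac q{q-1}$. The trace theorem and the Sobolev embeddings give
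\begin{equation}\label{norms}
\|[f_1,f_2]\|_Y\le C\big(\|f_1\|_{L^q(M)}+\|f_2\|_{L^q(\de M)}\big),\qquad
\|u\phi\|_{W^{1,q'}}\le C\|u\|_{W^{1,q}}\|\phi\|_{W^{1,q'}} .
\end{equation}
In this section $k$ denotes a constant and $h$ a locally constant function on $\de M$.

\subsection{Two approximation lemmas}

\begin{lemma}\label{lem-osc}
Assume $R_g\ge k$ and $H_g\ge h$. There are metrics $g_j$ converging uniformly to $g$, with the same volume element as $g$ and equal to $g$ near $\de M$, such that $[R_{g_j}-k,H_{g_j}-h]\to0$ in $Y$.
\end{lemma}

\begin{proof}
Let $\rho$ be a smooth function with compact support in an interior coordinate ball, and let $y$ be one of the coordinates. Put $\ell=|\nabla y|^{-1}$. Choose an orthonormal frame $e_1,\dots,e_n$ on the ball with $e_n=\ell\nabla y$, and let $\vartheta^i$ be the dual frame. Since $n\ge3$, we can define
\[
g_\e=g+(e^{2w}-1)\,\vartheta^1\otimes\vartheta^1+(e^{-2w}-1)\,\vartheta^2\otimes\vartheta^2,\qquad w=\e\rho\ell\sin(y/\e).
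\]
The metrics $g$ and $g_\e$ have the same volume element. They also give the same unit normal $e_n$ and the same lapse $\ell$ to the level sets of $y$. For either of them,
\[
R=R^{\rm lev}-2\ell^{-1}\Delta^{\rm lev}\ell-|B|^2-(\dv e_n)^2-2e_n(\dv e_n),
\]
where $R^{\rm lev}$, $\Delta^{\rm lev}$ and $B$ are the scalar curvature, the Laplacian and the second fundamental form of the level sets. The last two terms are the same for both metrics. The first two change by $O(\e)$, because all derivatives of $w$ along the level sets are $O(\e)$. Finally, $B$ changes by $\rho\cos(y/\e)(\vartheta^1\otimes\vartheta^1-\vartheta^2\otimes\vartheta^2)+O(\e)$. Therefore
\[
R_{g_\e}=R_g-2\rho^2\cos^2(y/\e)-2\rho(B_{11}-B_{22})\cos(y/\e)+O(\e).
\]
This converges to $R_g-\rho^2$ weakly$^*$ in $L^\infty$. Since $W^{1,q'}$ embeds compactly in $L^1$, it also converges strongly in $Y$.

Let $\mathcal C\subset Y$ be the convex cone of finite sums of functionals $[\rho^2,0]$, with $\rho$ as above. We apply the construction repeatedly, each time to the last metric obtained, and take diagonal sequences. This gives, for every $\mu\in\overline{\mathcal C}$, metrics $g_j$ as in the statement with $[R_{g_j},H_{g_j}]\to[R_g,H_g]-\mu$.

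It remains to see that $\mu_0=[R_g-k,H_g-h]$ lies in $\overline{\mathcal C}$. If not, the Hahn-Banach theorem gives $\phi\in W^{1,q'}$ with $\mu_0(\phi)<0$ and $\mu(\phi)\ge0$ for all $\mu\in\mathcal C$. The second condition forces $\phi\ge0$ almost everywhere. Then the trace of $\phi$ is nonnegative too, so $\mu_0(\phi)\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-diff}
Assume that $k\in K(M)$, and that $h|_\Sigma\in H(\Sigma)$ for each boundary component $\Sigma$. There are diffeomorphisms $\Phi_j$ of $M$ such that $K\circ\Phi_j\to k$ in $L^q(M)$ and $H\circ\Phi_j\to h$ in $L^q(\de M)$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $\de M$ or the interior of $M$, and let $U\subset Z$ be open and nonempty. Up to a set of measure less than $\e$, we can cover $Z$ by finitely many disjoint closed coordinate balls. Since $Z$ is connected and $\dim Z\ge2$, a compactly supported isotopy takes their centres into $U$. If we first contract each ball towards its centre, the resulting diffeomorphism takes all the balls into $U$.

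Do this on each boundary component with $U=\{|H-h|<\e\}$, and extend the isotopies to obtain a diffeomorphism $\Phi'$ of $M$. Then do it in the interior with $U=\{|K\circ\Phi'-k|<\e\}$, obtaining $\Phi''$. The maps $\Phi'\circ\Phi''$ have the required property as $\e\to0$.
\end{proof}

\subsection{The conformal correction}

\begin{proof}[Proof of Proposition \ref{prop-real}]
Assume first that $(K,H)\not\equiv(0,0)$. We can choose $k,h$ as in Lemma \ref{lem-diff} with $R_g>k$, $H_g>h$ and $(k,h)\not\equiv(0,0)$. If $h\not\equiv0$, we may also assume $\int_{\de M}h\neq0$, after a small change of $g$ near one boundary component. For $t\in\mathbb C$ consider the form
\[
\mathcal B_t(\psi,\phi)=(n-1)\int_M\nabla\psi\cdot\nabla\bar\phi-t^2k\int_M\psi\bar\phi-(n-1)t\int_{\de M}h\psi\bar\phi
\]
on $H^1(M)$. It is coercive for some $t$. Indeed, if $h\equiv0$ we take $t^2k<0$. Otherwise we take $t$ real and small with $t\int_{\de M}h<0$, and use the Poincar\'e and trace inequalities. By the analytic Fredholm theorem, $\mathcal B_t$ is nondegenerate outside a discrete set of $t$. For $t>0$, the form $\mathcal B_t$ is a positive multiple of the form $\mathcal B_1$ of the metric $t^2g$. After a small rescaling of $g$, we may thus assume that $\mathcal B_1$ is nondegenerate.

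Take $g_j$ and $\Phi_j$ from Lemmas \ref{lem-osc} and \ref{lem-diff}, and put $K_j=K\circ\Phi_j$ and $H_j=H\circ\Phi_j$. On a small ball around $u=1$ in $W^{1,q}(M)\subset C^0(M)$, define maps with values in $Y$ by
\begin{align*}
F_j(u)(\phi)&=a\int_M\langle du,d\phi\rangle_{g_j}+\big[R_{g_j}u-K_ju^{\frac{n+2}{n-2}},\,H_{g_j}u-H_ju^{\frac n{n-2}}\big](\phi),\\
F(u)(\phi)&=a\int_M\langle du,d\phi\rangle_{g}+\big[k(u-u^{\frac{n+2}{n-2}}),\,h(u-u^{\frac n{n-2}})\big](\phi).
\end{align*}
By \eqref{norms} and the two lemmas, $F_j\to F$ in $C^1$ on this ball. We have $F(1)=0$, and $F'(1)$ is given by the form $\frac4{n-2}\mathcal B_1$. By the $L^q$ theory of the Neumann problem, $F'(1):W^{1,q}\to Y$ is an isomorphism. Hence, for large $j$, the contraction principle gives a zero $u_j$ of $F_j$ close to $1$. It is positive, and it is smooth by elliptic regularity. By \eqref{conf-u}, the metric $u_j^{4/(n-2)}g_j$ has curvatures $(K_j,H_j)$. Its push-forward under $\Phi_j$ solves \eqref{P}.

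Now let $(K,H)\equiv(0,0)$, so that $\lambda(g)>0$. By the case just proved, applied to a large multiple of $g$, some metric $g'$ realizes $(-1,-1)$. Then $\lambda(g')<0$, so $\lambda$ vanishes somewhere on the segment from $g$ to $g'$. There the first eigenfunction gives a metric with $R=0$ and $H=0$.
\end{proof}

\subsection{The case of equality}
The next lemma follows the classical argument for closed manifolds, cf. \cite{kw2,cv}.

\begin{lemma}\label{lem-static}
Assume $R_g\ge k$ and $H_g\ge h$, and assume that no metric satisfies both inequalities strictly. Then $R_g\equiv k$, $H_g\equiv h$, and there is a function $V>0$ with
\begin{equation}\label{static}
\nabla^2V=(\Delta V)g+V\Ric\ \hbox{ in }M,\qquad \de_\nu V=hV,\quad \Pi=hg\ \hbox{ on }\de M.
\end{equation}
\end{lemma}

\begin{proof}
Let $R'(\gamma)$ and $H'(\gamma)$ be the derivatives of the curvatures in the direction of a symmetric tensor $\gamma$. For $c\ge0$ put
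\[
\mathcal P(\gamma,c)=\big(R'(\gamma)+c(R_g-k),\ H'(\gamma)+c(H_g-h)\big).
\]
The two components cannot both be everywhere positive, since otherwise $g+t\gamma$ would satisfy the strict inequalities for small $t>0$.

Let $\lambda$ and $V>0$ be the first eigenvalue and eigenfunction of
\[
L\varphi:=\mathcal P(2\varphi g,0)=\big(-2(n-1)\Delta\varphi-2R_g\varphi,\ \de_\nu\varphi-H_g\varphi\big).
\]
Since $L(\lambda V)=\lambda^2(V,V)$, we must have $\lambda=0$. The range of $L$ then consists of the pairs that annihilate $V$. If $[\mathcal P(\gamma,c)](V)>0$ for some $(\gamma,c)$, we could add a term $2\varphi g$ to $\gamma$ and make both components equal to a positive constant. So $[\mathcal P(\gamma,c)](V)\le0$ for all $\gamma$ and all $c\ge0$.

Taking $\gamma=0$ gives $R_g\equiv k$ and $H_g\equiv h$. Taking $\pm\gamma$ and integrating by parts (see \cite[Section 2]{cv}) gives, for all $\gamma$,
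\[
0=\int_M\big\langle\nabla^2V-(\Delta V)g-V\Ric,\gamma\big\rangle+\int_{\de M}\big\langle(\de_\nu V)g-V\Pi,\gamma|_{T\de M}\big\rangle .
\]
This implies \eqref{static}.
\end{proof}

\begin{corollary}\label{cor-border}
If some metric has $R_g\ge-n(n-1)$ in $M$, $H_g\ge1$ on $S$ and $H_g>-1$ on $\de M\setminus S$, then $S$ is flexible.
\end{corollary}

\begin{proof}
Suppose not, and apply Lemma \ref{lem-static} with $k=-n(n-1)$, $h=1$ on $S$ and $h=-1$ elsewhere. Since $H_g\equiv h$, we have $S=\de M$. The tensor $E=\Ric+(n-1)g$ is trace-free and divergence-free, and \eqref{static} gives $\Delta V=nV$ and $\nabla^2V=V(E+g)$.

On the boundary, $E(\nu,\cdot)$ vanishes on tangent vectors by the Codazzi equation. Moreover,
\[
\Delta_{\de M}V=\Delta V-\nabla^2V(\nu,\nu)-(n-1)\de_\nu V=-VE(\nu,\nu).
\]
Consequently
\[
\int_MV|E|^2=\int_M\langle\nabla^2V,E\rangle=\int_{\de M}E(\nabla V,\nu)=\int_{\de M}VE(\nu,\nu)=0 .
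\]
Thus $\nabla^2V=Vg$, and $|\nabla V|^2-V^2$ is constant. This constant is nonnegative, because $\de_\nu V=V$ on $\de M$. But $\de_\nu V>0$ also shows that $V$ has an interior minimum, where $|\nabla V|^2-V^2<0$.
\end{proof}

\section{Metrics with Large Mean Curvature}\label{sec-gap}

In this section $X$ is a compact $n$-manifold, possibly disconnected, with $\de X=S\sqcup S'$ and $S\ne\emptyset$. We assume that it carries a metric $g$ with
\begin{equation}\label{hyp}
R_g>-n(n-1)\ \hbox{ in }X,\qquad H_g>1\ \hbox{ on }S,\qquad H_g>-1\ \hbox{ on }S'.
\end{equation}
Fix $\eta\in(0,1)$ such that $R_g\ge-n(n-1)+2\eta$ in $X$ and $H_g\ge1+\eta$ on $S$.

Let $d=\dist(\cdot,S')$. On $S'$ we have $\Delta d=-(n-1)H_g<n-1$. So we can fix $d_0>0$ and $0<\delta\le\frac\eta{3n}$ such that $\{d\le2d_0\}$ is a smooth collar of $S'$ on which
\begin{equation}\label{lapd}
\Delta d<n-1-2\delta .
\end{equation}
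We now modify $g$ on $\{d<d_0\}$, keeping its name. We multiply the metric of the level sets of $d$ by $e^{2\psi(d)}$, where $\psi'\le0$, $\psi'(0)=-3$ and $\psi=0$ on $[d_0,\infty)$. This preserves \eqref{lapd}, and afterwards $H_g>1$ on the whole of $\de X$. The bound on $R_g$ may be lost on $\{d<d_0\}$, but it will not be used there. If $S'=\emptyset$, all conditions involving $d$ are void.

\subsection{A Jang-type equation}
For small $\tau>0$ we consider the problem
\begin{equation}\label{jang}
\left\{\begin{array}{ll}
\dv(v\nabla f)=n-1+\frac12v^2+\tau f&\hbox{in }X,\\[2pt]
f=0&\hbox{on }S,\\[2pt]
f=-2\delta/\tau&\hbox{on }S',
\end{array}\right.
\end{equation}
where $v=(1+|\nabla f|^2)^{-1/2}$.

\begin{proposition}\label{prop-jang}
There is $c>0$ such that, for all small $\tau$, problem \eqref{jang} has a smooth solution with
\[
-n\le\tau f\le0,\qquad v\ge c\tau,\qquad \tau f<-\delta\ \hbox{ on }\{d<d_0\}.
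\]
\end{proposition}

\begin{proof}
For $s\in[0,1]$ consider the equation
\[
\cQ_sf:=\dv(v\nabla f)-s\big(n-1+\tfrac12v^2\big)-\tau f=0,
\]
with boundary values $b=0$ on $S$ and $b=-2s\delta/\tau$ on $S'$. The operator is elliptic and strictly decreasing in $f$. So the comparison principle holds, and the linearized Dirichlet problem is invertible. Comparison with constants gives $-n\le\tau f\le0$.

Let $r=\dist(\cdot,\de X)$. Since $H_g>1$ on $\de X$, there are $r_1,\e_1>0$ such that $r$ is smooth and $\Delta r\le-(n-1)-\e_1$ on $\{r\le r_1\}$. Put $m=n/(\tau r_1)$. For small $\tau$ we have
\[
\frac{m}{\sqrt{1+m^2}}\,(n-1+\e_1)\ge n-1+\frac1{2(1+m^2)} .
\]
Hence, on these collars,
\[
\cQ_s(b-mr)\ge0,\qquad \cQ_s(b+mr)\le-(n-1)+2\delta<0 .
\]
On $\{r=r_1\}$ we have $b-mr\le f\le b+mr$. By comparison, $|f-b|\le mr$ on the collars, and so $|\nabla f|\le m$ on $\de X$.

At an interior minimum of $v$ we have $\bar\nabla v=0$, and hence $\bar\nabla\cH=\tau T$. There \eqref{jacobi} gives
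\[
\tau\sigma^2\le-\Ric(N,N)v\le C\sigma^2v,
\]
so either $v=1$ or $v\ge\tau/C$. Altogether $v\ge c\tau$ in $X$.

For fixed $\tau$ we now have a $C^1$ bound independent of $s$. The H\"older gradient estimate \cite[Chapter 13]{gt} and Schauder theory give bounds of all orders. Since $f=0$ is the solution for $s=0$, the continuity method gives a solution for $s=1$.

Finally, $\bar f=\frac\delta\tau\big(\frac d{d_0}-2\big)$ satisfies $\cQ_1\bar f\le0$ on $\{d\le2d_0\}$, by \eqref{lapd}. We have $f\le\bar f$ on the boundary of this collar, and therefore inside it. This gives the last assertion.
\end{proof}

With this solution we define
\begin{equation}\label{ghat}
\hat g=v^{\frac2{n-1}}\,(g+df^2),\qquad G=\{\tau f\ge-\delta\},\qquad \omega=|\bar\nabla\log v|_{\bar g}.
\end{equation}
The set $G$ does not meet the collar where $g$ was modified. The following estimates are proved in the Appendix.

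\begin{proposition}\label{prop-curv}
On $G$ we have
\[
v^{\frac2{n-1}}R_{\hat g}\ge\eta+\frac{\omega^2}{n(n-1)},\qquad v^{\frac2{n-1}}|\Delta_{\hat g}f|\le n+\omega,\qquad v^{\frac2{n-1}}|df|^2_{\hat g}\le1 .
\]
On $S$ we have $v^{\frac1{n-1}}H_{\hat g}\ge\eta$.
\end{proposition}

\begin{corollary}\label{cor-neck}
If $X$ is connected and $S'\ne\emptyset$, then for every $L>0$ there is a compact domain $X_L\subset X$ with $\de X_L=S\sqcup\Sigma$, $\Sigma\ne\emptyset$, which carries a metric with $R\ge1$ and $\dist(S,\Sigma)\ge L$.
\end{corollary}

\begin{proof}
Take $X_L=\{f\ge t_0\}$ for a regular value $t_0\in(-\delta/\tau,1-\delta/\tau)$. On this set $R_{\hat g}\ge\eta$ and $|df|_{\hat g}\le(c\tau)^{-1/(n-1)}$. So the $\hat g$-distance between $S$ and $\Sigma=\{f=t_0\}$ is at least $(\delta/\tau-1)(c\tau)^{1/(n-1)}$. This tends to infinity as $\tau\to0$, since $n\ge3$. Now use the metric $\eta\hat g$.
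\end{proof}

\subsection{The construction}
We have no curvature bound for $\hat g$ outside $G$. We therefore expand the metric along the long region $G$, until whatever lies beyond it is at a very large scale.

\begin{proposition}\label{prop-large}
Let $S\neq\emptyset$ be a union of components of $\de M$, and let $X$ be either $M$ or a neighbourhood of $S$. If $X$ carries a metric satisfying \eqref{hyp} with $S'=\de X\setminus S$, then for all $\Lambda>0$ and $h<1$ there is a metric on $M$ satisfying \eqref{large}.
\end{proposition}

\begin{proof}
Let $x(t)$ be a smooth positive function. By \eqref{conf-x} and Proposition \ref{prop-curv}, the scalar curvature $R$ of $x(f)^{-2}\hat g$ satisfies on $G$
\begin{align}
v^{\frac2{n-1}}R&\ge x^2\Big(\eta+\frac{\omega^2}{n(n-1)}\Big)-2(n-1)x\big((n+\omega)|x'|+|x''|\big)-n(n-1)x'^2\nonumber\\
&\ge\eta x^2-C_n\big(x|x'|+x|x''|+x'^2\big),\label{Rx}
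\end{align}
where $C_n\ge1$ depends only on $n$. Put $\beta=\eta/(4C_n)$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0<\theta\le e^{-\beta\delta/\tau}$ define
\begin{equation}\label{gtheta}
g_\theta=x(f)^{-2}\hat g,\qquad x(t)=\theta+e^{\beta t}\chi(t+\delta/\tau).
\end{equation}
Given $\e>0$, we claim that $R_{g_\theta}>-\e$ if first $\tau$ and then $\theta$ are chosen small. There are three regions.
\begin{itemize}
\item Where $f\ge1-\delta/\tau$, we have $|x'|,|x''|\le\beta x$. So $R_{g_\theta}>0$ by \eqref{Rx}.
\item Where $-\delta/\tau\le f\le1-\delta/\tau$, the functions $x,|x'|,|x''|$ are at most $Ce^{-\beta\delta/\tau}$. By \eqref{Rx} and $v\ge c\tau$,
\[
R_{g_\theta}\ge-C\tau^{-\frac2{n-1}}e^{-2\beta\delta/\tau},
\]
with $C$ independent of $\tau$ and $\theta$. We fix $\tau<\delta$ so small that the right-hand side exceeds $-\e$.
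\item Where $f\le-\delta/\tau$, we have $g_\theta=\theta^{-2}\hat g$, and $\hat g$ is now fixed. So $R_{g_\theta}=\theta^2R_{\hat g}>-\e$ for small $\theta$.
\end{itemize}
On $S$ we have $x=1+\theta$ and $x'=\beta$. By \eqref{conf-x} and Proposition \ref{prop-curv},
\[
H_{g_\theta}\ge v^{-\frac1{n-1}}(\eta-\beta)\ge\eta/2 .
\]

The third region contains the collar $\{d<d_0\}$ of $S'$. If $X\ne M$, extend $\hat g$ to a smooth metric on $M$, and extend $g_\theta$ by $\theta^{-2}\hat g$. The bound $R_{g_\theta}>-\e$ persists for small $\theta$.

Now let $\mu=\eta/(4\Lambda)$ and $\e=\mu^2$. The metric $\mu^2g_\theta$ has $R>-1$ in $M$ and $H\ge2\Lambda$ on $S$. Near $\de M\setminus S$, on a set independent of $\theta$, it equals $(\theta/\mu)^{-2}\hat g$. For small $\theta$ we can modify it there by Lemma \ref{lem-collar}, and we obtain \eqref{large}.
\end{proof}

\section{Proofs of the Main Results}\label{sec-proofs}

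\begin{proof}[Proof of Theorem \ref{th-gap}]
The first assertion is Lemma \ref{lem-collar} if $S=\emptyset$, and Proposition \ref{prop-large} with $X=M$ otherwise. Lemma \ref{lem-collar} also gives $\D^*(M)\ge1$. If some metric has $R_g\ge-n(n-1)$ and $H_g\ge1$, then $\de M$ is flexible by Corollary \ref{cor-border}, and so $\D^*(M)=+\infty$. If there is no such metric, then $\D^*(M)=1$ and it is not attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-pairs}]
By scaling we may assume $\kappa=1$. Let $S$ be flexible. Choose $\Lambda>\max|H|$, and choose $h<1$ larger than the minimum of $H$ on each component of $\de M\setminus S$. The metric of Theorem \ref{th-gap} then satisfies the hypotheses of Proposition \ref{prop-real}. The converse is Corollary \ref{cor-border}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-top}]
(1) A metric on $X$ with $R>0$ and $H>0$ satisfies \eqref{hyp} after a rescaling. So $S$ is flexible by Proposition \ref{prop-large}.

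For the converse we use a $\mu$-bubble, as in \cite{acg,gromov}. Let $n\le7$, let $g$ satisfy \eqref{flex}, and put $S'=\de M\setminus S$. Among sets $\Omega\subset M$ of finite perimeter, minimize
\[
\mathcal A(\Omega)=\operatorname{Per}(\Omega;\operatorname{int}M)+\int_S\mathbf 1_\Omega+\int_{S'}(1-\mathbf 1_\Omega)-(n-1)|\Omega|,
\]
where the boundary integrals involve the trace of $\mathbf 1_\Omega$. The first three terms are a perimeter in an extension of $M$, so a minimizer $\Omega$ exists.

Let $r=\dist(\cdot,\de M)$. In thin collars $U$ of $S$ and $U'$ of $S'$ we have $\Delta r<-(n-1)$ and $\Delta r<n-1$, respectively. The divergence theorem for $\nabla r$ gives, for almost every small width of the collars,
\begin{align*}
\mathcal A(\Omega\setminus U)-\mathcal A(\Omega)&\le\int_{\Omega\cap U}(\Delta r+n-1),\\
\mathcal A(\Omega\cup U')-\mathcal A(\Omega)&\le\int_{U'\setminus\Omega}(\Delta r-n+1).
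\end{align*}
So, up to null sets, $\Omega$ misses $U$ and contains $U'$. Since $n\le7$, the boundary $\Sigma$ of $\Omega$ in the interior of $M$ is a smooth closed hypersurface, possibly empty \cite{maggi}. Thus $X=\overline{M\setminus\Omega}$ is a neighbourhood of $S$ with $\de X=S\sqcup\Sigma$. By the first variation, $H_g=-1$ on $\Sigma$ with respect to the outer normal of $X$.

Let $u\in C^\infty(X)$. Integrating the inequality $\mathcal A(\Omega\cup\{u^2>s\})\ge\mathcal A(\Omega)$ over $s>0$ and using the coarea formula, we get
\[
\int_Su^2-\int_\Sigma u^2\ge(n-1)\int_Xu^2-2\int_X|u||\nabla u| .
\]
Therefore, if $u\not\equiv0$,
\begin{align*}
\int_X\big(a|\nabla u|^2&+R_gu^2\big)+2(n-1)\int_{\de X}H_gu^2\\
&\ge\int_X\big(R_g+n(n-1)\big)u^2+\frac{n-1}{n-2}\int_X\big(2|\nabla u|-(n-2)|u|\big)^2>0 .
\end{align*}
So $\lambda(g)>0$ on each component of $X$, and a conformal metric has $R>0$ and $H>0$.

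(2) We use the theorem of Carlotto and Li \cite[Theorem 1.1]{cl}. A compact connected orientable three-manifold with boundary has a metric with $R>0$ and $H>0$ if and only if it is an interior connected sum of handlebodies, spherical space forms and copies of $\mathbb S^2\times\mathbb S^1$.

If $S$ is flexible, apply this to the components of the neighbourhood $X$ given by (1). We find disjoint spheres in $X$ which cut off punctured handlebodies, one for each component of $S$. These spheres give the stated decomposition of $M$. Conversely, given the decomposition, the punctured handlebodies $P_i\#\mathbb B^3$ form a neighbourhood of $S$ to which (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-tri}]
The pairs $(0,1)$ and $(-n(n-1),2)$ show that the three classes are disjoint. If $M$ has a metric with $R_g>0$ and $H_g>0$, its small multiples satisfy the hypotheses of Proposition \ref{prop-real} for any given pair. Hence $M$ is in class (A).

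Assume that there is no such metric, and let $(K,H)\not\equiv(0,0)$. We first treat the case $\min K=0$. If $H\ge0$, the pair is not realizable, by Lemma \ref{lem-static} with $k=0$ and $h=0$. Suppose that $\min H<0$. By \cite{kw1}, every function on the double of $M$ which is negative somewhere is a scalar curvature. In particular $M$ has a metric with $R_g>0$. A large multiple of it has $H_g>\min H$, and Proposition \ref{prop-real} applies.

If $\min K<0$, we use Theorem \ref{th-pairs}, in which $S$ is now either empty or $\de M$. If $\de M$ is flexible, all such pairs are realizable, and $M$ is in class (B). If not, the pair is realizable exactly when $\min H<\kappa$, and $M$ is in class (C).

It remains to give examples. The ball is in class (A).

Next, let $M$ be the torus $\T^n$ with an open ball removed. A collar $\mathbb S^{n-1}\times[-1,1]$ of its boundary has $R>0$ and $H>0$ for the metric $dr^2+\cosh^2(\e r)g_{\mathbb S^{n-1}}$ with $\e$ small. So $\de M$ is flexible by Theorem \ref{th-top}. If $M$ were in class (A), its double $\T^n\#\T^n$ would have positive scalar curvature, which is impossible; both facts are in \cite{gl}. Hence $M$ is in class (B).

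Finally, let $M=F\times\T^{n-2}$, where $F$ is a two-torus with an open disk removed. A connected double cover $\tilde F$ of $F$ has two boundary circles, and there is a map $\tilde F\to\mathbb S^1$ which is a diffeomorphism on the first one. So the spin manifold $X=\tilde F\times\T^{n-2}$ has two boundary components $S$ and $S'$, and a map to $\T^{n-1}$ which is a diffeomorphism on $S$. If $\de M$ were flexible, the lifted metric would satisfy \eqref{hyp}, and Corollary \ref{cor-neck} would apply to $X$.

This contradicts the band width estimate \cite[Sections 2 and 3]{zeidler}, in the following form. Suppose that a compact spin manifold with boundary $S\sqcup\Sigma$ has $R\ge1$ and admits a map to $\T^{n-1}$ which is a diffeomorphism on $S$. Then $\dist(S,\Sigma)$ is bounded by a constant depending only on $n$. Hence $M$ is in class (C).
\end{proof}

\begin{remark}\label{rem-rest}
Let $\de M$ be connected and let $M$ be in class (B) or (C). We describe the pairs that Theorem \ref{th-tri} leaves out. By Lemma \ref{lem-static}, the pair $(0,0)$ is realizable if and only if $M$ has a Ricci-flat metric with totally geodesic boundary, in agreement with \cite{cv}. For $\min K>0$, put
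\[
\mathfrak s(M)=\sup\Big\{\min_{\de M}H_g\ :\ R_g>1\Big\}\in(-\infty,0].
\]
By Proposition \ref{prop-real} and Lemma \ref{lem-static}, the pair is realizable if $\min H<\mathfrak s(M)\sqrt{\min K}$. It is not realizable otherwise, except possibly when equality holds and both functions are constant. We do not know the value of $\mathfrak s(M)$ in general.
\end{remark}

\begin{remark}
The assumption $H>-\kappa$ in Theorem \ref{th-pairs} cannot be dropped. On $\T^{n-1}\times[0,l]$ neither end is flexible, by the argument just given. Take the metric $dr^2+e^{2\psi(r)}g_{\rm flat}$, with $\psi'$ decreasing linearly from $2.9$ to $2.1$. For small $l$ it has $R>0$. By Proposition \ref{prop-real}, the pair given by $K=-n(n-1)$, $H=-3$ at $r=0$ and $H=2$ at $r=l$ is realizable.
\end{remark}

\section{Appendix: Proof of Proposition \ref{prop-curv}}

Norms and derivatives are taken with respect to $\bar g$, unless another metric is indicated. By \eqref{jang},
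\[
\cH=n-1+\tfrac12v^2+\tau f,\qquad \bar\nabla\cH=v\bar\nabla v+\tau T .
\]
On $G$ we have $-\delta\le\tau f\le0$, and so $0<\cH\le n-1+\frac12v^2\le n$.

\subsection*{Derivatives of $f$}
We have $v^{\frac2{n-1}}|df|_{\hat g}^2=\sigma^2\le1$. By \eqref{graph1},
\[
v^{\frac2{n-1}}\Delta_{\hat g}f=v\cH+\frac{n-2}{n-1}\langle\bar\nabla\log v,T\rangle ,
\]
and on $G$ the absolute value of the right-hand side is at most $n+\omega$.

\subsection*{Scalar curvature}
Apply \eqref{conf-x} to $\bar g$ with $x=v^{-1/(n-1)}$, and then use \eqref{gauss} and \eqref{jacobi}. The Ricci terms cancel, and we obtain
\begin{align*}
v^{\frac2{n-1}}R_{\hat g}&=R_{\bar g}-\frac{2\bar\Delta v}v+\frac n{n-1}\omega^2\\
&=R_g+\cH^2+|A|^2+\frac2v\langle T,\bar\nabla\cH\rangle+\frac n{n-1}\omega^2\\
&=R_g+\cH^2+|A|^2-2A(T,T)+\frac{2\tau\sigma^2}v+\frac n{n-1}\omega^2 .
\end{align*}
The term containing $\tau$ is nonnegative, and we discard it. At a given point write $T=\sigma e$ with $|e|=1$, and put $y=A(e,e)/v$. By \eqref{graph1} and the Cauchy-Schwarz inequality,
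\[
A(T,T)=\sigma^2vy,\qquad \omega^2\ge\sigma^2y^2,\qquad |A|^2\ge v^2y^2+\frac{(\cH-vy)^2}{n-1}.
\]
We split $\frac n{n-1}=\frac1{n(n-1)}+\frac{n+1}n$ in the coefficient of $\omega^2$. Using $\sigma^2+v^2=1$ and setting $Z=\frac\cH{n-1}+\sigma^2$, we find
\begin{align*}
v^{\frac2{n-1}}R_{\hat g}-R_g-\frac{\omega^2}{n(n-1)}&\ge\frac n{n-1}\cH^2+\frac{n+1}ny^2-2Zvy\\
&\ge\frac n{n-1}\cH^2-\frac n{n+1}Z^2v^2 .
\end{align*}
On $G$ we have $0<Z\le2$ and $\cH^2\ge(n-1)^2+(n-1)v^2-2n\delta$. Since $n\ge3$, the last expression is therefore at least
\[
n(n-1)-3n\delta+\Big(n-\frac{4n}{n+1}\Big)v^2\ge n(n-1)-\eta .
\]
Together with $R_g\ge-n(n-1)+2\eta$, which holds on $G$, this proves the estimate for $R_{\hat g}$.

\subsection*{Mean curvature}
Since $f\le0$ in $X$ and $f=0$ on $S$, we have $\de_\nu f\ge0$ on $S$. There the outer conormal $\bar\nu$ of the graph and the fields $N$ and $T$ are
\[
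\bar\nu=v\nu+\sigma\de_t,\qquad N=\sigma\nu-v\de_t,\qquad T=\sigma\bar\nu .
\]
The boundary $S\times\{0\}$ lies in a totally geodesic slice of $X\times\R$. So $H_{\bar g}=vH_g$, and the trace of $A$ on $TS$ is $(n-1)\sigma H_g$. By \eqref{graph1},
\[
\de_{\bar\nu}v=-\sigma A(\bar\nu,\bar\nu)=-\sigma\big(\cH-(n-1)\sigma H_g\big).
\]
It follows from \eqref{conf-x} that
\[
v^{\frac1{n-1}}H_{\hat g}=H_{\bar g}+\frac{\de_{\bar\nu}v}{(n-1)v}=\frac1v\Big(H_g-\frac{\sigma\cH}{n-1}\Big).
\]
Finally, $\sigma\le1-\frac12v^2$ and $\frac\cH{n-1}\le1+\frac12v^2$, so $\frac{\sigma\cH}{n-1}\le1$. Hence the right-hand side is at least $(H_g-1)/v\ge\eta$. \qed

\end{document}
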